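\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

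\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\keywords{Derived categories, Hodge numbers, rigid-analytic varieties}
\subjclass[2020]{14F08, 14G22, 14K05}

\begin{document}

\title[Derived invariance of Hodge numbers of $p$-adic manifolds]{Derived invariance of Hodge numbers of $p$-adic manifolds stops at degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setlength{\parskip}{.09 in}

\maketitle

\section{Introduction}

Smooth projective complex varieties with equivalent derived categories are expected to have the same Hodge numbers (\cite{kontsevich}, \cite{orlov}). Popa and Schnell \cite{ps} proved that they have the same number of holomorphic $1$-forms and of vector fields, and Abuaf \cite{abuaf3} has recently done the same for $2$-forms. We answer the corresponding question, in arbitrary dimension, for the $p$-adic counterparts of compact K\"ahler manifolds. The result of Popa and Schnell remains true, and it has no extension to higher degree.

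Let $K$ be a finite extension of $\QQ_p$, with ring of integers $R$. By a \emph{$p$-adic manifold} we mean a smooth proper formal $R$-scheme $\fX$ whose special fiber is projective and geometrically connected. Its generic fiber $X$ is a smooth proper rigid-analytic variety of characteristic zero. All numerical invariants refer to the generic fiber; thus $h^{i,j}(X) = \dim_K H^j(X,\Omega_X^i)$. We call $\fX$ and $\fY$ \emph{partners} if there are perfect complexes $\cP$ on $\fX\times\fY$ and $\cQ$ on $\fY\times\fX$ whose convolutions satisfy
$$\cQ\circ\cP \simeq \OO_{\Delta_\fX} \quad\text{and}\quad \cP\circ\cQ\simeq \OO_{\Delta_\fY}.$$
The kernel $\cP$ then gives a $K$-linear Fourier-Mukai equivalence $\D(X)\simeq\D(Y)$ between the derived categories of complexes with bounded coherent cohomology, and also an equivalence for the special fibers. The field $K$ is allowed to vary in what follows.

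\begin{theoremalpha}\label{main}
Let $p$ be any prime number.

\noindent
(1) If the $p$-adic manifolds $\fX$ and $\fY$ are partners, then
$$h^{1,0}(X)=h^{1,0}(Y),\quad h^{0,1}(X)=h^{0,1}(Y) \quad\text{and}\quad h^0(X,T_X)=h^0(Y,T_Y).$$

\noindent
(2) For all $i,j\ge0$ with $i+j\ge 2$ there are partners, both satisfying Hodge symmetry, with $h^{i,j}(X)\neq h^{i,j}(Y)$. There are also such partners with $h^j(X,\wedge^iT_X)\neq h^j(Y,\wedge^iT_Y)$.

\noindent
(3) If a finite sum $\sum c_{ij}h^{i,j}$ with $c_{ij}\in\QQ$ takes equal values on all pairs of partners, of all dimensions, then as a function on $p$-adic manifolds it is a linear combination of Betti numbers.
\end{theoremalpha}

The substance lies in (2) and (3); part (1) follows by combining known results. It is enough to settle the question in low dimension.

\begin{corollaryalpha}\label{threefolds}
Partners of dimension at most three have the same Hodge numbers.
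\end{corollaryalpha}

\begin{proof}
Partners have the same dimension $n$ and the same sums $s_k=\sum_{i-j=k}h^{i,j}$ (Lemma \ref{hochschild}). For $n\le 2$ these sums, Serre duality and Theorem \ref{main}(1) determine everything. For $n=3$, Serre duality and the equality $h^{2,0}=h^{0,2}$ (Theorem \ref{relation}) give
$$s_3=h^{3,0},\quad s_2=2h^{2,0},\quad s_1=h^{1,0}+h^{2,1}+h^{0,1},\quad s_0=2+2h^{1,1},$$
and Theorem \ref{main}(1) again finishes the proof.
\end{proof}

For half of all primes, invariance fails already in dimension five.

\begin{theoremalpha}\label{fivefolds}
If $p\equiv\pm2 \pmod 5$, there are five-dimensional partners with trivial canonical bundle whose matrices of Hodge numbers $(h^{i,j})_{0\le i,j\le 5}$ are
$$
\begin{pmatrix}
1&1&4&4&1&1\\
1&1&8&8&1&1\\
4&8&24&24&8&4\\
4&8&24&24&8&4\\
1&1&8&8&1&1\\
1&1&4&4&1&1
\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}
1&1&2&2&1&1\\
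1&5&10&10&5&1\\
2&10&20&20&10&2\\
2&10&20&20&10&2\\
1&5&10&10&5&1\\
1&1&2&2&1&1
\end{pmatrix}.
$$
\end{theoremalpha}

These results do not settle the conjecture for complex projective varieties, since our examples are built from formal abelian schemes that cannot be algebraized. That conjecture holds for threefolds \cite{ps}, for fourfolds (\cite{abuaf1}, \cite{antieau}, \cite{abuaf2}) and for holomorphic symplectic varieties \cite{abuaf3}, and remains open in general. What the examples do show is that the analogue of Abuaf's theorem on $2$-forms can fail in characteristic zero, even when Hodge-to-de Rham degeneration and Hodge symmetry both hold. His proof rests on the Hodge-Riemann relations, and it cannot be replaced by an argument valid for all $p$-adic manifolds.

The closest earlier work concerns positive characteristic, where Addington and Bragg \cite{ab} found derived equivalent varieties with different Hodge numbers. In Appendix B of their paper, Petrov gives examples in every positive characteristic of the form $(A\times Z)/G$ and $(\widehat A\times Z)/G$, with $A$ an abelian variety and $G$ a finite group. This construction is the basis of ours. The formal abelian schemes that we feed into it are also due to Petrov \cite{petrov}, who used them to show that Hodge symmetry can fail in degree at least three, answering a question of Hansen and Li \cite{hl}. Putting these two works together yields partners whose Hodge diamonds are transposes of each other, and we use such a pair in the proof of (3). Transposition, however, changes nothing in degree two, and nothing at all when Hodge symmetry holds.

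The additional idea here is to dualize only one factor of a square $\fA\times\fA$. The Hodge polynomial then changes by a multiple of the average over $G$ of a square, which is nonzero already in degree two. The facts we need about formal abelian schemes are collected in \S2, and the theorems are proved in \S3. Some further numerical consequences are given in Remark \ref{further}.

All of our examples preserve Betti numbers. In view of Theorem \ref{main}(3) and Corollary \ref{threefolds}, two problems are left.

\noindent
{\bf Question.}
\emph{Do partners always have the same Betti numbers? Do partners of dimension four have the same Hodge numbers?}

\section{Actions of finite groups on formal abelian schemes}

The results in this section are standard or are taken from \cite{petrov}. We write $\pi$ for a uniformizer of $R$, and $X_m$ for the reduction of $\fX$ modulo $\pi^{m+1}$. Functors on complexes are derived. The cohomology of a coherent sheaf on $\fX$ becomes that of its generic fiber after inverting $p$. In particular, Serre duality and the K\"unneth formula hold for $X$.

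The Hodge-to-de Rham spectral sequence of $X$ degenerates \cite{scholze}, so the Betti numbers are $b_k(X)=\sum_{i+j=k}h^{i,j}(X)$. Hodge symmetry may fail, but the following weak form of it always holds.

\begin{theorem}[\cite{petrov}, Proposition 2.1]\label{relation}
For every $p$-adic manifold and every $k$,
$$\sum_{i+j=k}(i-j)\,h^{i,j}(X)=0.$$
In particular $h^{1,0}(X)=h^{0,1}(X)$ and $h^{2,0}(X)=h^{0,2}(X)$.
\end{theorem}

The case $k=1$ was first proved in \cite{hl}.

A formal abelian scheme $\fX\to\fS$ is a compatible system of abelian schemes $X_m\to S_m$. The dual abelian schemes and the rigidified Poincar\'e bundles commute with base change (\cite{fc}, Chapter I, \S1). They therefore define a formal abelian scheme $\widehat\fX\to\fS$ and a line bundle $\cL$ on $\fX\times_\fS\widehat\fX$. Mukai's equivalence carries over to this setting.

\begin{lemma}\label{mukai}
Let $\fX\to\fS$ be a formal abelian scheme, and assume that $\fS$, $\fX$ and $\widehat\fX$ are $p$-adic manifolds. Then $\fX$ and $\widehat\fX$ are partners.
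\end{lemma}

\begin{proof}
Let $g$ be the relative dimension, and let $\mathcal M$ be the direct image of $\cL$ on $\widehat\fX$. This is a perfect complex whose formation commutes with base change. By Mukai's theorem for abelian schemes (\cite{mukai}, \S1; \cite{laumon}, \S1.2), its restriction to each $\widehat X_m$ is a line bundle on the zero section, placed in degree $g$. Nakayama's lemma then shows that $\mathcal M$ has cohomology only in degree $g$, and that this cohomology sheaf has no $\pi$-torsion. Its reductions are the line bundles just mentioned. Hence $\mathcal M\simeq e_*\cN[-g]$, where $e$ is the zero section and $\cN$ is a line bundle on $\fS$.

Let $\cP$ and $\cQ$ be the direct images of $\cL$ and $\cL^{-1}\otimes\cN^{-1}[g]$ on $\fX\times\widehat\fX$ and $\widehat\fX\times\fX$. The two fiber products supporting them meet transversally in the triple product, so their convolution can be computed relative to $\fS$. Let
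$$d\colon\widehat\fX\times_\fS\widehat\fX\to\widehat\fX$$
be the difference map, which is smooth. Since $\cL$ is additive in the second variable, base change identifies $\cP\circ\cQ$ with the direct image of
$$d^*\mathcal M\otimes\cN^{-1}[g]\simeq d^*e_*\OO_\fS\simeq\OO_{\Delta}.$$
Thus $\cP$ has a right inverse. Exchanging the roles of $\fX$ and $\widehat\fX$ by biduality gives a left inverse, and the two inverses are isomorphic by associativity.
\end{proof}

Let $G$ be a finite group of order prime to $p$. If $G$ acts freely on a $p$-adic manifold $\fZ$, then $\fZ/G$ is a $p$-adic manifold and $\fZ\to\fZ/G$ is an \'etale $G$-cover (\cite{petrov}, \S4). Consequently
\begin{equation}\label{invariants}
H^j(Z/G,\Omega^i)=H^j(Z,\Omega^i)^G \quad\text{and}\quad H^j(Z/G,\wedge^iT)=H^j(Z,\wedge^iT)^G.
\end{equation}

Suppose that $G$ also acts by group automorphisms on a formal abelian scheme $\fA$ over $R$. We let $\gamma\in G$ act on $\widehat\fA$ by the dual of $\gamma^{-1}$. The next lemma is the formal version of the construction in \cite{ab}, Appendix B.

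\begin{lemma}\label{quotients}
If $G$ acts freely on the $p$-adic manifold $\fZ$, then $(\fA\times\fZ)/G$ and $(\widehat\fA\times\fZ)/G$ are partners.
\end{lemma}

\begin{proof}
Abelian varieties over a field are projective, so both quotients are $p$-adic manifolds. They are the formal abelian schemes over $\fZ/G$ obtained by twisting $\fA$ and $\widehat\fA$ by the torsor $\fZ$. Duality is compatible with \'etale descent, so they are dual to each other, and Lemma \ref{mukai} applies.
\end{proof}

Put $V=H^0(A,\Omega_A^1)$ and $W=H^1(A,\OO_A)$. The usual description of the cohomology of an abelian scheme (\cite{bbm}, \S2.5 and \S5.1) gives isomorphisms of $G$-representations
\begin{equation}\label{exterior}
H^j(A,\Omega_A^i)\simeq\wedge^iV\otimes\wedge^jW,\qquad H^j(A,\wedge^iT_A)\simeq\wedge^iV^*\otimes\wedge^jW,
\end{equation}
and
\begin{equation}\label{dual}
H^0(\widehat A,\Omega^1_{\widehat A})\simeq W^*,\qquad H^1(\widehat A,\OO_{\widehat A})\simeq V^*.
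\end{equation}

If $A$ is algebraic, an invariant polarization identifies $V$ with $W^*$. Petrov showed that this can fail for formal abelian schemes. In the statement below, $U^\tau$ denotes the twist of a representation $U$ by the automorphism $\tau\colon\gamma\mapsto\gamma^p$ of $G$.

\begin{theorem}[\cite{petrov}, Lemmas 3.3 and 3.5, and Proposition 3.1]\label{petrov}
Let $\ell\neq p$ be a prime such that the order of $p$ modulo $\ell$ is divisible by $4$, and let $G$ be cyclic of order $\ell$. Over the ring of integers of a finite unramified extension of $\QQ_p$, there are formal abelian schemes $\fA$ and $\fB$, on which $G$ acts by group automorphisms, with the following properties.

\noindent
(1) For $\fA$, the representation $V\oplus W$ is the sum of the $\ell-1$ nontrivial characters of $G$, and $W\simeq V^\tau$.

\noindent
(2) For $\fB$, one has $\dim H^0(B,\Omega_B^3)^G\neq\dim H^3(B,\OO_B)^G$.
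\end{theorem}

\section{Proof of the main result}

We begin with the invariance of Hochschild homology and cohomology. The argument is the one used for projective varieties (see \cite{huybrechts}, \S6.1).

\begin{lemma}\label{hochschild}
Partners have the same dimension. For each $k$ they have the same numbers
$$\sum_{i-j=k}h^j(X,\Omega_X^i)\quad\text{and}\quad\sum_{i+j=k}h^j(X,\wedge^iT_X).$$
\end{lemma}

\begin{proof}
Convolution commutes with reduction modulo $\pi$. The smooth projective varieties $X_0$ and $Y_0$ are therefore derived equivalent, and so have the same dimension (\cite{huybrechts}, Proposition 4.1).

The powers of the universal Atiyah class define a morphism
$$\Delta^*\OO_{\Delta_\fX}\longrightarrow\bigoplus_i\Omega^i_{\fX/R}[i]$$
which becomes an isomorphism after inverting $p$. This is the Hochschild-Kostant-Rosenberg theorem in the form of \cite{caldararu}; it is checked locally on a Koszul resolution of the diagonal, so it applies to $\fX$. The two sums are thus the ranks of the $R$-modules
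$$H^{-k}(\fX,\Delta^*\OO_{\Delta_\fX})\quad\text{and}\quad\Ext^k(\OO_{\Delta_\fX},\OO_{\Delta_\fX}).$$
Viewing $\cQ$ as a complex on $\fX\times\fY$, we get from base change that
$$R\Gamma\bigl(\fX,\Delta^*(\cQ\circ\cP)\bigr)\simeq R\Gamma(\fX\times\fY,\cP\otimes\cQ)\simeq R\Gamma\bigl(\fY,\Delta^*(\cP\circ\cQ)\bigr),$$
which takes care of the first sum. For the second, $\mathcal F\mapsto\cP\circ\mathcal F\circ\cQ$ is an $R$-linear equivalence between perfect complexes on $\fX\times\fX$ and on $\fY\times\fY$, and it sends $\OO_{\Delta_\fX}$ to $\OO_{\Delta_\fY}$.
\end{proof}

We can now prove part (1) of Theorem \ref{main}. Achter, Casalaina-Martin, Honigs and Vial extended the theorem of Popa and Schnell to arbitrary fields: derived equivalent smooth projective varieties have isogenous reduced Picard varieties (\cite{honigs}, Theorem A.1). Hence $\Pic^0(X_0)$ and $\Pic^0(Y_0)$ have the same dimension $q$. The first crystalline cohomology groups of $X_0$ and $Y_0$ then have rank $2q$ by \cite{km}, and the comparison with de Rham cohomology \cite{bo} gives $b_1(X)=b_1(Y)=2q$. By Theorem \ref{relation}, we have $h^{1,0}=h^{0,1}=q$ for both $X$ and $Y$. Lemma \ref{hochschild} with $k=1$ says that $h^{0,1}+h^0(T)$ is also the same for both, and (1) follows.

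We turn to the examples. Since $p^2+1$ is greater than $2$ and not divisible by $4$, it has an odd prime factor $\ell$. Then $p^2\equiv-1\pmod\ell$, so $p$ has order $4$ modulo $\ell$. Let $G$, $\fA$ and $\fB$ be as in Theorem \ref{petrov}, and let $g=(\ell-1)/2$ be the relative dimension of $\fA$.

Fix a nontrivial character $\chi$ of $G$, and write $V=\bigoplus_{s\in\Sigma}\chi^s$ with $\Sigma\subset(\ZZ/\ell)^\times$. By Theorem \ref{petrov}(1), the set $p\Sigma$ is the complement of $\Sigma$. It follows that $-\Sigma=p^2\Sigma=\Sigma$, and so
\begin{equation}\label{selfdual}
V^*\simeq V,\qquad W^*\simeq W,\qquad V^\tau\simeq W,\qquad W^\tau\simeq V.
\end{equation}
Moreover, $V$ and $W$ have trivial determinant and have no character in common.

After a further unramified extension of $K$, choose an elliptic curve over $R$ with a section of order $\ell$, and let $\fE$ be its formal completion. The group $G$ acts on $\fE$ by translations. This action is free because $\ell\ne p$, and it is trivial on Hodge cohomology and on vector fields. Using the diagonal actions, define
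$$\fX=(\fA\times\fA\times\fE)/G\quad\text{and}\quad\fY=(\widehat\fA\times\fA\times\fE)/G.$$
These are partners by Lemma \ref{quotients}, applied to $\fZ=\fA\times\fE$. They have dimension $\ell$, and their generic fibers have trivial canonical bundle.

For any $p$-adic manifold $\fZ$, set
$$P_Z=\sum_{i,j}h^j(Z,\Omega_Z^i)\,x^iy^j\quad\text{and}\quad Q_Z=\sum_{i,j}h^j(Z,\wedge^iT_Z)\,x^iy^j.$$
Both polynomials are multiplicative in products.

\begin{lemma}\label{square}
The polynomials $P_X$ and $P_Y$ are symmetric in $x$ and $y$, and $Q_X=P_X$, $Q_Y=P_Y$. Furthermore
$$P_X-P_Y=(x-y)^2\,u(x,y),$$
where $u$ is a symmetric polynomial with $u(0,0)=g$.
\end{lemma}

\begin{proof}
We compute with polynomials over the representation ring of $G$. Write $\lambda_x(U)=\sum_i[\wedge^iU]\,x^i$, and let $\langle\,\cdot\,\rangle$ be the dimension of the invariants, extended linearly. Put
$$a=\lambda_x(V)\,\lambda_y(W)\quad\text{and}\quad b=\lambda_x(W)\,\lambda_y(V).$$
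By \eqref{exterior}, \eqref{dual} and \eqref{selfdual}, the polynomial $a$ is the equivariant version of both $P_A$ and $Q_A$, and $b$ is that of both $P_{\widehat A}$ and $Q_{\widehat A}$. So \eqref{invariants} gives
\begin{equation}\label{polynomials}
\begin{aligned}
P_X=Q_X&=(1+x)(1+y)\,\langle a^2\rangle,\\
P_Y=Q_Y&=(1+x)(1+y)\,\langle ab\rangle.
\end{aligned}
\end{equation}
Twisting by $\tau$ exchanges $a$ and $b$ and does not affect invariants, hence $\langle a^2\rangle=\langle b^2\rangle$. Exchanging $x$ and $y$ also exchanges $a$ and $b$. This shows that $P_X$ and $P_Y$ are symmetric, and that
\begin{equation}\label{difference}
P_X-P_Y=\tfrac12\,(1+x)(1+y)\,\bigl\langle(a-b)^2\bigr\rangle.
\end{equation}
Since $a-b$ is antisymmetric, we can write $a-b=(x-y)\,c$ with $c$ symmetric. Comparing linear terms gives $c(0,0)=[V]-[W]$. Now $V$ and $W$ are self-dual, each is a sum of $g$ distinct characters, and they have none in common. Therefore $\langle([V]-[W])^2\rangle=2g$, and we may take $u=\frac12(1+x)(1+y)\langle c^2\rangle$.
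\end{proof}

In particular $h^{2,0}(X)-h^{2,0}(Y)=g$. We reach the other degrees by taking products. If $\fZ$ is any $p$-adic manifold, then $\fX\times\fZ$ and $\fY\times\fZ$ are partners, with kernels $\cP\boxtimes\OO_{\Delta_\fZ}$ and $\cQ\boxtimes\OO_{\Delta_\fZ}$. We only use for $\fZ$ products, possibly empty, of smooth projective curves over $R$; this preserves Hodge symmetry. We have
$$P_{\PP^1}=1+xy\quad\text{and}\quad P_E=1+x+y+xy,$$
so the polynomials $P_Z$ span the ring $\Lambda=\QQ[x+y,xy]$ of symmetric polynomials. If $C$ is a curve of genus two, then
$$Q_{\PP^1}=1+3x,\quad Q_E=1+x+y+xy\quad\text{and}\quad Q_C=1+2y+3xy,$$
so the polynomials $Q_Z$ span all of $\QQ[x,y]$.

A finite sum $\sum c_{ij}h^{i,j}$ corresponds to the linear functional $\varphi$ on $\QQ[x,y]$ with $\varphi(x^iy^j)=c_{ij}$. Suppose that it takes equal values on $X\times Z$ and $Y\times Z$ for every $Z$ as above. Then $\varphi$ vanishes on $(x-y)^2u\cdot\Lambda$. The polynomial $u$ is invertible among symmetric power series, and $\varphi$ kills every monomial of sufficiently large degree. Multiplying by a truncation of $u^{-1}$, we conclude that
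\begin{equation}\label{even}
\varphi\bigl((x-y)^2s\bigr)=0\quad\text{for all } s\in\Lambda.
\end{equation}

To prove (2), let $\varphi$ be the coefficient of $x^iy^j$, where $i+j\ge2$. By Hodge symmetry for our examples, we may assume that $i\ge j$. Take
$$
s=\begin{cases}
(xy)^{j-1}&\text{if } i=j,\\
(xy)^{j-1}(x+y)&\text{if } i=j+1,\\
(xy)^{j}(x+y)^{i-j-2}&\text{if } i\ge j+2.
\end{cases}
$$
Then $\varphi((x-y)^2s)$ equals $-2$, $-1$ and $1$ respectively, so \eqref{even} fails. Hence $h^{i,j}(X\times Z)\ne h^{i,j}(Y\times Z)$ for some $Z$.

For polyvector fields, choose any monomial $\mu$ of degree $i+j-2$ dividing $x^iy^j$. By Lemma \ref{square}, the coefficient of $x^iy^j$ in $(Q_X-Q_Y)\,\mu$ is $g$ or $-2g$. As $\mu$ is a linear combination of the $Q_Z$, the same coefficient is nonzero in $(Q_X-Q_Y)\,Q_Z$ for some $Z$. This completes the proof of (2).

For (3) we need a second pair of partners, namely
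$$\fX'=(\fB\times\fE)/G\quad\text{and}\quad\fY'=(\widehat\fB\times\fE)/G.$$
By \eqref{exterior} and \eqref{dual}, the representation $H^j(\widehat B,\Omega^i)$ is dual to $H^i(B,\Omega^j)$. Thus $P_{Y'}(x,y)=P_{X'}(y,x)$, and $P_{X'}-P_{Y'}=(x-y)\,w$ with $w$ symmetric. Theorem \ref{relation} says that
$$(x\partial_x-y\partial_y)(P_{X'}-P_{Y'})$$
vanishes along $x=y$, which means that $w(x,x)=0$. Being symmetric, $w$ is then divisible by $(x-y)^2$. We obtain
$$P_{X'}-P_{Y'}=(x-y)^3\,u'(x,y)$$
with $u'$ symmetric. The constant term of $u'$ is $h^{3,0}(X')-h^{0,3}(X')$.

We claim that this constant term is nonzero. Put $m_{ij}=\dim H^j(B,\Omega^i)^G$ and $\epsilon_k=m_{k0}-m_{0k}$. Then
$$h^{k,0}(X')-h^{0,k}(X')=\epsilon_k+\epsilon_{k-1}.$$
Since $\epsilon_0=0$, Theorem \ref{relation} gives $\epsilon_1=\epsilon_2=0$. So the constant term is $\epsilon_3$, which is nonzero by Theorem \ref{petrov}(2).

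Now let $\varphi$ take equal values on all pairs of partners. It satisfies \eqref{even}, and the same argument applied to $\fX'$ and $\fY'$ shows that it vanishes on $(x-y)^3\Lambda$. Since $\QQ[x,y]=\Lambda\oplus(x-y)\Lambda$, it vanishes on the whole ideal generated by $(x-y)^2$. In other words,
$$c_{i+2,j}-2c_{i+1,j+1}+c_{i,j+2}=0\quad\text{for all } i,j\ge0.$$
For each $k$ there are therefore $\alpha_k,\beta_k\in\QQ$ such that $c_{ij}=\alpha_k+\beta_k(i-j)$ whenever $i+j=k$. By Theorem \ref{relation} the terms involving $\beta_k$ contribute nothing, and $\sum c_{ij}h^{i,j}=\sum\alpha_kb_k$ on every $p$-adic manifold. This proves (3).

Theorem \ref{fivefolds} is the case $\ell=5$ of the first construction, which is available precisely when $p\equiv\pm2\pmod5$. For a suitable choice of $\chi$ we have $V=\chi+\chi^4$ and $W=\chi^2+\chi^3$. In the representation ring, $V^2=2+W$, $W^2=2+V$ and $VW=V+W$, so that
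\begin{align*}
\lambda_x(V)^2&=1+2Vx+(4+W)x^2+2Vx^3+x^4,\\
\lambda_y(W)^2&=1+2Wy+(4+V)y^2+2Wy^3+y^4,\\
\lambda_x(V)\lambda_x(W)&=1+(V+W)x+(2+V+W)x^2+(V+W)x^3+x^4.
\end{align*}
The coefficients of $\langle a^2\rangle$ and $\langle ab\rangle$ are thus
$$
\begin{pmatrix}
1&0&4&0&1\\
0&0&4&0&0\\
4&4&16&4&4\\
0&0&4&0&0\\
1&0&4&0&1
\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}
1&0&2&0&1\\
0&4&4&4&0\\
2&4&8&4&2\\
0&4&4&4&0\\
1&0&2&0&1
\end{pmatrix}.
$$
Multiplying by $(1+x)(1+y)$ as in \eqref{polynomials} gives the two matrices in the statement.

\begin{remark}
The special fibers of $\fA$ and $\widehat\fA$ are $G$-equivariantly isogenous, by means of an invariant polarization. Since $V$ and $W^*$ have no character in common, every equivariant isogeny between them has zero differential, and none lifts to characteristic zero. This is the step that has no algebraic counterpart over $\mathbb C$. If $\fA$ is replaced by an algebraic abelian scheme, then $A$ and $\widehat A$ have the same equivariant Hodge polynomial, and the partners in Lemma \ref{quotients} have the same Hodge numbers.
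\end{remark}

\begin{remark}[{\bf Further numerical consequences}]\label{further}
For every $p$, the formulas \eqref{polynomials} give
$$h^{2,0}(X)=\ell-1,\quad h^{2,0}(Y)=\tfrac12(\ell-1),\quad h^1(X,T_X)=1,\quad h^1(Y,T_Y)=\ell.$$
So $X$ has twice as many $2$-forms as its partner, and has a one-dimensional space of first-order deformations where $Y$ has one of dimension $\ell$. Setting $x=y$ in \eqref{difference} shows that the Betti numbers agree. The Galois representations $H^2_{\textnormal{\'et}}(X_{\overline K},\QQ_p)$ and $H^2_{\textnormal{\'et}}(Y_{\overline K},\QQ_p)$ therefore have the same dimension, but by \cite{scholze} their Hodge-Tate weights occur with different multiplicities. Torsion plays no role in any of this: the Hodge cohomology groups of $\fX$ and $\fY$ are direct summands of those of formal abelian schemes, hence are free $R$-modules.
\end{remark}

\end{document}
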